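\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Holomorphic automorphisms of dual unit balls]{Holomorphic automorphisms of dual unit balls and a problem of Neal and Russo}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $X$ be an arbitrary complex Banach space. We prove that the open unit balls of $X$ and $X^*$ both admit non-linear biholomorphic automorphisms if and only if $X$ has a one-dimensional $\ell_2$-summand. In that case the symmetric part of $X$ is its largest Hilbertian $\ell_2$-summand, and all the automorphisms are linear fractional. This solves a problem of Neal and Russo: the predual of a JBW$^*$-triple has zero symmetric part unless it is a Hilbert space, and in particular so does the predual of every von Neumann algebra other than $\CC$. We also determine, for every $X$, the symmetric parts of the spaces $L(X)$ and $K(X)$ of bounded and of compact operators on $X$.
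\end{abstract}

\maketitle

\section{Introduction}

The surjective linear isometries of a complex Banach space $X$ are biholomorphic automorphisms of its open unit ball $D_X$. Deciding whether there are any others is a problem which goes back, in dimension two, to P. Thullen \cite{Th}. W. Kaup and H. Upmeier gave it its present form in 1976, when they proved that the orbit of the origin under the automorphisms of $D_X$ is the open unit ball of a closed subspace $X_s$, the \emph{symmetric part} of $X$ \cite{KU}. All automorphisms are linear precisely when $X_s=\{0\}$. At the other extreme, $X_s=X$ precisely when $X$ is a JB$^*$-triple \cite{Ka83}, as happens for Hilbert spaces and C$^*$-algebras.\smallskip

The symmetric part has been computed one class of spaces at a time. It is zero for $L^p$-spaces of dimension at least two with $p\neq 2,\infty$, by results of R. Braun, W. Kaup and H. Upmeier \cite{BKU}, E. Vesentini \cite{Ve} and L.L. Stach\'o \cite{St79}. Spaces with a $1$-unconditional basis are covered by the theory of Reinhardt domains \cite{BKU,BDT}. J. Arazy treated unitary ideals of operators on a Hilbert space, among them the trace class (see \cite{Ar}), and J. Arazy and B. Solel showed that the symmetric part of a unital operator algebra is its self-adjoint part \cite{AS}.\smallskip

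Two general principles are also available. Contractive projections respect symmetric parts, by a theorem of Stach\'o \cite{St82} and Kaup \cite{Ka84}, and S. Dineen proved that $X_s\subseteq (X^{**})_s$ \cite{Di}. Neither of them concerns the first dual, and we know of no earlier result relating $X_s$ to $(X^*)_s$ for a general space $X$. In this direction, M. Neal and B. Russo asked in \cite{NR} whether the predual of a von Neumann algebra has zero symmetric part (the algebra $\CC$ being an obvious exception). They asked the same about the predual of a JBW$^*$-triple having no Hilbert space as a direct summand.\smallskip

In this paper we answer both questions by finding the relation between $X_s$ and $(X^*)_s$ for all Banach spaces. There is one easy way of making both of them non-zero. If $X=\CC\oplus_2 Y$, with $Y$ arbitrary, then the M\"obius transformations of the Euclidean ball make sense on $D_X$, and also on the ball of $X^*=\CC\oplus_2Y^*$. Our main result (Theorem \ref{t main}) says that there is no other way. More precisely, if $X_h$ denotes the largest $\ell_2$-summand of $X$ which is a Hilbert space, then
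$$(X^*)_s\neq\{0\}\ \Longrightarrow\ X_s=X_h, \qquad\qquad X_s\neq \{0\}\ \Longrightarrow\ (X^*)_s=(X^*)_h .$$
No smoothness, reflexivity or information about the isometries of $X$ is required.\smallskip

It follows that the predual of a JBW$^*$-triple has zero symmetric part unless it is itself a Hilbert space (Theorem \ref{t NR}), so Hilbert summands need not be excluded. The same conclusion holds for duals and preduals of unital operator algebras of dimension at least two (Theorem \ref{t algebras}). Since a space of operators on $X$ contains copies of both $X$ and $X^*$, we can also prove that
$$L(X)_s\cong L(X_h)\quad\hbox{and}\quad K(X)_s\cong K(X_h)$$
for every Banach space $X$ (Theorem \ref{t operators}). This extends the theorem of C. Foia\c{s} \cite{Fo} that von Neumann's inequality characterizes Hilbert spaces.\smallskip

The paper is organized as follows. Section \ref{s summand} describes $X_h$ and reduces the main theorem to a single implication. In Section \ref{s identities} we work on the set of pairs $(z,\varphi)$ formed by a unit vector and a functional which norms it. An element of $(X^*)_s$ gives an identity on this set, while an element $a\in X_s$ gives a flow on it. Differentiating the identity three times along the flow, we obtain two quadratic equations for $\overline{\varphi(a)}$ whose coefficients are holomorphic polynomials in $z$. In Section \ref{s construction} we deduce that $\overline{\varphi(a)}$ is a linear function of $z$, which means that $a$ spans an $\ell_2$-summand. Section \ref{s applications} contains the applications.\smallskip

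One natural case remains outside our results. The duality between $X$ and $X^*$ is not available in $L(X,Y)$ when $X$ and $Y$ are unrelated, and it would be desirable to know the symmetric part of these spaces as well.

\subsection{Basic background on the symmetric part}

All Banach spaces are complex, and \emph{polynomial} means continuous holomorphic polynomial. We write $S(X)$ for the unit sphere of $X$, and
$$\Pi(X)=\{(z,\varphi)\in S(X)\times S(X^*) : \varphi(z)=1\}$$
for the set of \emph{norming pairs}. Inner products are linear in the first variable.\smallskip

A polynomial $\xi:X\to X$ is bounded and Lipschitz on bounded sets. Hence, for all sufficiently small $|t|$, the flow $g_t(z)$ of the equation $\dot z=\xi(z)$ is defined for $\|z\|<3$, is smooth in $(t,z)$ and holomorphic in $z$, and satisfies $g_{-t}(g_t(z))=z$ for $\|z\|<2$. We call $\xi$ \emph{complete} if every solution starting in $D_X$ exists and stays in $D_X$ for all real times. In this case $g_t$ and $g_{-t}$ preserve $D_X$. By continuity they preserve the closed unit ball, and therefore also $S(X)$.\smallskip

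The symmetric part $X_s$ is the set of all $a\in X$ for which there is a $2$-homogeneous polynomial $Q_a:X\to X$ such that $z\mapsto a-Q_a(z)$ is complete. We shall use the following published results.
\begin{enumerate}[$(F1)$]
\item The set $X_s$ is a closed complex subspace, $Q_a$ is determined by $a$, and $X_s\cap D_X$ is the orbit of $0$ under the biholomorphic automorphisms of $D_X$ \cite{KU}.
\item A biholomorphic map $D_X\to D_Y$ sending $0$ to $0$ is the restriction of a surjective linear isometry (H. Cartan's theorem, see \cite{Ha}).
\item We have $X_s=X$ if and only if $X$ is a JB$^*$-triple \cite{Ka83}. In a C$^*$-algebra, $Q_a(z)=za^*z$ \cite{Ha}.
\end{enumerate}
The reader may take the first assertion in $(F3)$ as the definition of a JB$^*$-triple. A \emph{JBW$^*$-triple} is a JB$^*$-triple which is a dual Banach space.\smallskip

By $(F1)$ and $(F2)$, the ball $D_X$ has a non-linear automorphism if and only if $X_s\neq\{0\}$. If $X_s=\{0\}$, then every biholomorphic map $g$ from $D_X$ onto the open unit ball of any Banach space is linear. Indeed, the automorphism $z\mapsto g^{-1}(-g(z))$ fixes $0$, so $g(0)=0$.\smallskip

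The next two lemmas are the known tangency criterion and projection principle (see \cite{St82}, and also \cite{Ka84,AS}). We include their short proofs.

\begin{lemma}\label{l tangency}
Let $a\in X$, let $Q:X\to X$ be a $2$-homogeneous polynomial, and put $\xi(z)=a-Q(z)$. The following are equivalent:
\begin{enumerate}[$(a)$]
\item $\xi$ is complete;
\item $\re\varphi(\xi(z))=0$ for all $(z,\varphi)\in\Pi(X)$;
\item $\varphi(Q(z))=\overline{\varphi(a)}$ for all $(z,\varphi)\in\Pi(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $(a)$ holds, then $\re\varphi(g_t(z))$ has a maximum at $t=0$, which gives $(b)$.

Assume $(b)$, and let $C$ be a Lipschitz constant for $\xi$ on the closed unit ball. Let $z(t)$ be a solution in $D_X$ and put $r(t)=\|z(t)\|$. This function is Lipschitz. Suppose that it is differentiable at $t$. If $r(t)=0$, then $r'(t)=0$. Otherwise take $\varphi$ with $(z(t)/r(t),\varphi)\in\Pi(X)$. The function $r-\re\varphi\circ z$ has a minimum at $t$, so
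$$|r'(t)|=\big|\re\varphi\big(\xi(z(t))-\xi(z(t)/r(t))\big)\big|\leq C(1-r(t)).$$
Thus $1-r(t)\geq (1-r(0))e^{-C|t|}$, and $(a)$ follows.

Clearly $(c)$ implies $(b)$. Conversely, applying $(b)$ to $(\mu z,\overline{\mu}\varphi)$ we obtain $\re\big(\mu\,(\overline{\varphi(a)}-\varphi(Q(z)))\big)=0$ whenever $|\mu|=1$, which is $(c)$.
\end{proof}

\begin{lemma}\label{l projection}
Let $\pi:E\to F$ and $\iota:F\to E$ be linear contractions between Banach spaces such that $\pi\iota$ is the identity on $F$. Then $\pi(E_s)\subseteq F_s$.
\end{lemma}

\begin{proof}
Let $a\in E_s$ and $(z,\varphi)\in\Pi(F)$. Then $(\iota z,\varphi\pi)\in\Pi(E)$, and hence $\varphi(\pi Q_a(\iota z))=\overline{\varphi(\pi a)}$. Lemma \ref{l tangency} now applies to $\pi a$ and $\pi\circ Q_a\circ\iota$.
\end{proof}

\section{Banach spaces with a Hilbertian summand}\label{s summand}

Let $X_h$ be the set of all $a\in X$ for which there exists $\ell_a\in X^*$ such that
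\begin{equation}\label{eq Xh}
\|z+a\|^2=\|z\|^2+2\re\ell_a(z)+\|a\|^2\qquad(z\in X).
\end{equation}
The functional $\ell_a$ is unique, and the triangle inequality gives $\|\ell_a\|\leq\|a\|$. If $X=H\oplus_2Y$ and $H$ is a Hilbert space, then clearly $H\subseteq X_h$. The first two propositions belong to the elementary theory of $\ell_2$-summands (compare \cite{AG} for real spaces).

\begin{proposition}\label{p Xh}
The set $X_h$ is a closed subspace of $X$, and it is a Hilbert space with inner product $\langle z,a\rangle=\ell_a(z)$. There is a projection $P$ of $X$ onto $X_h$ such that $X=X_h\oplus_2\ker P$ and $\ell_a(z)=\langle Pz,a\rangle$ for all $z\in X$ and $a\in X_h$.
\end{proposition}

\begin{proof}
Let $a,a'\in X_h$ and $\lambda\neq0$. Applying \eqref{eq Xh} to $z/\lambda$ shows that $\lambda a\in X_h$ and $\ell_{\lambda a}=\overline{\lambda}\ell_a$. Applying it twice gives
$$\|z+a+a'\|^2=\|z\|^2+2\re(\ell_a+\ell_{a'})(z)+c,$$
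where $c$ does not depend on $z$. Taking $z=0$ we find $c=\|a+a'\|^2$. Thus $X_h$ is a subspace and $a\mapsto\ell_a$ is a conjugate linear contraction. In particular, we can pass to the limit in \eqref{eq Xh} along a convergent sequence in $X_h$, so $X_h$ is closed.

Adding the identities \eqref{eq Xh} for $a$ and $-a$ gives the parallelogram law on $X_h$, and \eqref{eq Xh} then identifies the inner product. For $z\in X$, the Riesz theorem provides a unique $Pz\in X_h$ with $\langle Pz,a\rangle=\ell_a(z)$ for all $a\in X_h$. The map $P$ is a linear projection onto $X_h$, and \eqref{eq Xh} shows that $\|y+a\|^2=\|y\|^2+\|a\|^2$ for $y\in\ker P$ and $a\in X_h$.
\end{proof}

Thus $X_h$ is the largest Hilbertian $\ell_2$-summand of $X$, and it is non-zero if and only if $X$ has a one-dimensional $\ell_2$-summand. The letter $P$ will always denote the above projection.

\begin{proposition}\label{p dual Xh}
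We have $(X^*)_h=\{\ell_a:a\in X_h\}=\{\varphi\in X^*:\varphi P=\varphi\}$. In particular, $X_h\neq\{0\}$ if and only if $(X^*)_h\neq\{0\}$.
\end{proposition}

\begin{proof}
The last two sets agree by the Riesz theorem. They are contained in $(X^*)_h$ because $X^*=(X_h)^*\oplus_2(\ker P)^*$.

Conversely, let $b\in(X^*)_h$ have norm one, and write $X^*=\CC b\oplus_2N$. Let $m\in X^{**}$ vanish on $N$ and satisfy $m(b)=1$. Then $\|m\|=1$ and
\begin{equation}\label{eq bidual}
\|\omega\|^2=|\omega(b)|^2+\|\omega-\omega(b)m\|^2\qquad(\omega\in X^{**}).
\end{equation}
Choose $x_n\in S(X)$ with $b(x_n)\to1$. By \eqref{eq bidual} we have $x_n\to m$ in norm, so $m\in X$. Now \eqref{eq bidual} says that $X=\CC m\oplus_2\ker b$. Hence $m\in X_h$ and $b=\ell_m$.
\end{proof}

Let $0\neq a\in X_h\cap D_X$, and write $a=re$ with $r=\|a\|$. Since $X=\CC e\oplus_2\ker\ell_e$, we can define the \emph{M\"obius transformation}
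$$M_a(\zeta e+y)=\frac{(\zeta+r)e+\sqrt{1-r^2}\,y}{1+r\zeta}\qquad(\zeta\in\CC,\ y\in\ker\ell_e,\ \zeta e+y\in D_X).$$
We let $M_0$ be the identity. Exactly as in the Euclidean ball,
$$1-\|M_a(z)\|^2=\frac{(1-\|a\|^2)(1-\|z\|^2)}{|1+\ell_a(z)|^2},$$
and $M_a$ is an automorphism of $D_X$ with inverse $M_{-a}$. Since $M_a(0)=a$, it follows from $(F1)$ that
\begin{equation}\label{eq inclusion}
X_h\subseteq X_s
\end{equation}
for every Banach space $X$.\smallskip

Theorem \ref{t key} below, whose proof is independent of the remainder of this section, gives the reverse inclusion whenever $(X^*)_s\neq\{0\}$. Our main result follows from it.

\begin{theorem}\label{t main}
Let $X$ be a complex Banach space. The following statements hold:
\begin{enumerate}[$(a)$]
\item If $(X^*)_s\neq\{0\}$, then $X_s=X_h$;
\item If $X_s\neq\{0\}$, then $(X^*)_s=(X^*)_h$;
\item The balls $D_X$ and $D_{X^*}$ both admit non-linear automorphisms if and only if $X$ has a one-dimensional $\ell_2$-summand. In this case the automorphisms of $D_X$ are precisely the maps $M_a\circ U$, where $a\in X_h\cap D_X$ and $U$ is a surjective linear isometry of $X$. The same description holds for $X^*$.
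\end{enumerate}
\end{theorem}

\begin{proof}
Statement $(a)$ is the combination of \eqref{eq inclusion} and Theorem \ref{t key}.

$(b)$ If $(X^*)_s=\{0\}$, the conclusion follows from \eqref{eq inclusion}. Otherwise $(a)$ gives $X_h=X_s\neq\{0\}$. Two applications of Proposition \ref{p dual Xh} show that $(X^{**})_h\neq\{0\}$, and hence $(X^{**})_s\neq\{0\}$. We can therefore apply $(a)$ to $X^*$.

$(c)$ If both symmetric parts are non-zero, then $X_h\neq\{0\}$ by $(a)$. The converse follows from Proposition \ref{p dual Xh} and \eqref{eq inclusion}. In this situation, let $g$ be an automorphism of $D_X$. Then $a=g(0)$ belongs to $X_s=X_h$, and $M_{-a}\circ g$ is linear by $(F2)$. For $X^*$ we use $(b)$ in place of $(a)$.
\end{proof}

The hypothesis in $(a)$ cannot be omitted, since $X=\ell_\infty^2$ satisfies $X_s=X$ and $X_h=\{0\}$. For the successive duals $X^{(0)}=X$, $X^{(n+1)}=(X^{(n)})^*$ we obtain the following alternative.

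\begin{corollary}
Suppose that $X$ has no one-dimensional $\ell_2$-summand. Then $(X^{(n)})_s=\{0\}$ for all even $n$, or $(X^{(n)})_s=\{0\}$ for all odd $n$.
\end{corollary}

\begin{proof}
Otherwise, Dineen's inclusion $E_s\subseteq(E^{**})_s$, valid for every Banach space $E$ \cite{Di}, provides an $n$ such that $X^{(n)}$ and $X^{(n+1)}$ both have non-zero symmetric part. Then $(X^{(n)})_h\neq\{0\}$ by Theorem \ref{t main}, and $X_h\neq\{0\}$ by Proposition \ref{p dual Xh}.
\end{proof}

\section{Polynomial identities on the set of norming pairs}\label{s identities}

Throughout this section we fix $a\in X_s$ and write $Q=Q_a$. We regard
$$s=s(\varphi)=\varphi(a)$$
as a polynomial on $X\times X^*$. By Lemma \ref{l tangency}, we have $\varphi(Q(z))=\overline{s}$ on $\Pi(X)$, and the vector field $\lambda a-\overline{\lambda}Q$ is complete for every $\lambda\in\CC$.\smallskip

The set $\Pi(X)$ need not be a manifold. It nevertheless contains enough smooth curves for our purposes. They are given by the classical lift of a flow to the cotangent bundle.

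\begin{lemma}\label{l lift}
Let $(z,\varphi)\in\Pi(X)$ and $\lambda\in\CC$. There is a norm differentiable curve $t\mapsto(z_t,\varphi_t)$ in $\Pi(X)$, defined for small real $t$, which passes through $(z,\varphi)$ at $t=0$ with velocity
\begin{equation}\label{eq velocity}
\lambda\,\big(a,\ -s\varphi\big)+\overline{\lambda}\,\big(-Q(z),\ \varphi\circ Q'(z)-\overline{s}\varphi\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_t$ be the flow of $\xi=\lambda a-\overline{\lambda}Q$. Put
$$z_t=g_t(z)\in S(X),\qquad \psi_t=\varphi\circ g_{-t}'(z_t)=\varphi\circ g_t'(z)^{-1}\neq0 .$$
The function $\re\varphi\circ g_{-t}$ is at most $1$ on the closed unit ball, and it equals $1$ at $z_t$. Since the ball is convex, it follows that $\re\psi_t(w-z_t)\leq0$ whenever $\|w\|\leq1$. Thus $\re\psi_t(z_t)=\|\psi_t\|$, and so $\psi_t(z_t)=\|\psi_t\|>0$. Setting $\varphi_t=\psi_t/\psi_t(z_t)$, we obtain a differentiable curve in $\Pi(X)$.

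At $t=0$ we have $\dot z_0=\lambda a-\overline{\lambda}Q(z)$, and the variational equation for $g_t'(z)$ gives $\dot\psi_0=-\varphi\circ\xi'(z)=\overline{\lambda}\,\varphi\circ Q'(z)$. Since $Q'(z)z=2Q(z)$,
$$\frac{d}{dt}\Big|_{t=0}\psi_t(z_t)=2\overline{\lambda}\overline{s}+\lambda s-\overline{\lambda}\overline{s}=\lambda s+\overline{\lambda}\overline{s}.$$
Therefore $\dot\varphi_0=\overline{\lambda}\,\varphi\circ Q'(z)-(\lambda s+\overline{\lambda}\overline{s})\varphi$, which proves \eqref{eq velocity}.
\end{proof}

For scalar polynomials $U$ on $X\times X^*$ and $V$ on $X$, we define new polynomials by
$$\partial U(z,\varphi)=U'(z,\varphi)\big(a,-\varphi(a)\varphi\big),\qquad \delta V(z)=V'(z)\big(Q(z)\big).$$
Both $\partial$ and $\delta$ are derivations, and $\partial s=-s^2$. If $V$ is $k$-homogeneous, then $\delta V$ is $(k+1)$-homogeneous.

\begin{lemma}\label{l rule}
Let $U_1,\ldots,U_m$ be scalar polynomials on $X\times X^*$, and let $V_1,\ldots,V_m$ be scalar polynomials on $X$. If $\sum_jU_j\overline{V_j}=0$ on $\Pi(X)$, then
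$$\sum_{j=1}^m\Big((\partial U_j)\,\overline{V_j}-U_j\,\overline{\delta V_j}\Big)=0\quad\hbox{on }\Pi(X).$$
\end{lemma}

\begin{proof}
Fix $(z,\varphi)\in\Pi(X)$, and differentiate the given identity at $t=0$ along the curve of Lemma \ref{l lift}. By \eqref{eq velocity}, the derivative of $U_j$ is $\lambda\,\partial U_j+\overline{\lambda}c_j$, where $c_j$ does not depend on $\lambda$. The derivative of $\overline{V_j}$ is $-\lambda\,\overline{\delta V_j}+\overline{\lambda}\,\overline{V_j'(z)a}$. We obtain $\lambda A+\overline{\lambda}B=0$, where $A$ is the sum in the statement and $B$ does not depend on $\lambda$. The choices $\lambda=1$ and $\lambda=i$ give $A=0$.
\end{proof}

We now bring in the dual ball. The point of the next proposition is that the polynomial $Q_b$ does not appear in its conclusion.

\begin{proposition}\label{p identities}
Let $b\in(X^*)_s$, and let $p_k=\delta^kb/k!$ for $k\geq0$, so that $p_k$ is a $(k+1)$-homogeneous polynomial on $X$. Then, for every $(z,\varphi)\in\Pi(X)$, the number $\sigma=\overline{\varphi(a)}$ satisfies
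\begin{align}
\sigma^2p_0(z)-2\sigma p_1(z)+p_2(z)&=0,\label{eq first}\\
\sigma^2p_1(z)-2\sigma p_2(z)+p_3(z)&=0.\label{eq second}
\end{align}
\end{proposition}

\begin{proof}
Let $R=Q_b:X^*\to X^*$, and consider the polynomials
$$u(z,\varphi)=R(\varphi)(z),\qquad v(z,\varphi)=R(\varphi)(a).$$
Since $R$ is $2$-homogeneous, Euler's identity gives
$$\partial u=v-2su,\qquad \partial v=-2sv .$$
We also have $\delta p_k=(k+1)p_{k+1}$. All the identities below are understood on $\Pi(X)$.

If $(z,\varphi)\in\Pi(X)$, then $(\varphi,z)\in\Pi(X^*)$, where $z$ is regarded as an element of $X^{**}$. Lemma \ref{l tangency}, applied in $X^*$, gives
$$u-\overline{p_0}=0 .$$
By Lemma \ref{l rule}, $v-2su+\overline{p_1}=0$, that is,
\begin{equation}\label{eq step1}
v-2s\,\overline{p_0}+\overline{p_1}=0 .
\end{equation}
Applying Lemma \ref{l rule} to \eqref{eq step1}, we get
$$-2sv+2s^2\,\overline{p_0}+2s\,\overline{p_1}-2\,\overline{p_2}=0 .$$
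Adding $2s$ times \eqref{eq step1} eliminates $v$. After dividing by $-2$ we are left with
\begin{equation}\label{eq step2}
s^2\,\overline{p_0}-2s\,\overline{p_1}+\overline{p_2}=0,
\end{equation}
which is the conjugate of \eqref{eq first}. A third application of Lemma \ref{l rule}, now to \eqref{eq step2}, yields
$$-2s^3\,\overline{p_0}+s^2\,\overline{p_1}+4s\,\overline{p_2}-3\,\overline{p_3}=0 .$$
Adding $2s$ times \eqref{eq step2} and dividing by $-3$, we obtain $s^2\,\overline{p_1}-2s\,\overline{p_2}+\overline{p_3}=0$. This is the conjugate of \eqref{eq second}.
\end{proof}

\begin{corollary}\label{c rational}
Suppose that $(X^*)_s\neq\{0\}$. Then there are homogeneous scalar polynomials $F$ and $G$ on $X$, with $G\neq0$ of positive degree, such that
\begin{equation}\label{eq rational}
\|z\|\,\overline{\varphi(a)}\;G(z)=F(z)
\end{equation}
whenever $z\in X$, $\varphi\in S(X^*)$ and $\varphi(z)=\|z\|$.
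\end{corollary}

\begin{proof}
Apply Proposition \ref{p identities} with $b\neq0$, and put $\Delta=p_1^2-p_0p_2$. Multiplying \eqref{eq first} by $p_1$ and \eqref{eq second} by $p_0$, and subtracting, we find that
$$2\sigma\Delta=p_1p_2-p_0p_3\quad\hbox{on }\Pi(X).$$
If $\Delta$ is not the zero polynomial, take $G=2\Delta$ and $F=p_1p_2-p_0p_3$, which are homogeneous of degrees $4$ and $5$.

If $\Delta$ is the zero polynomial, multiplying \eqref{eq first} by $p_0$ gives $(\sigma p_0-p_1)^2=0$ on $\Pi(X)$. In this case take $G=p_0=b$ and $F=p_1$, of degrees $1$ and $2$.

In both cases \eqref{eq rational} holds for $\|z\|=1$, and it extends to all $z$ by homogeneity.
\end{proof}

\section{Construction of an $\ell_2$-summand}\label{s construction}

Corollary \ref{c rational} expresses the derivative of the square of the norm in the direction $a$ through the rational function $F/G$. We first observe that a growth condition forces such a function to be linear.

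\begin{lemma}\label{l division}
Let $F$ and $G\neq0$ be scalar polynomials on $X$, and suppose that $|F(z)|\leq c\,\|z\|\,|G(z)|$ for some $c\geq0$ and all $z\in X$. Then $F=\ell\,G$ for some $\ell\in X^*$.
\end{lemma}

\begin{proof}
Fix $z_0$ with $G(z_0)\neq0$, and let $E$ be a finite dimensional subspace containing $z_0$. The function $F/G$ is holomorphic on the dense open set $\{z\in E:G(z)\neq0\}$, where its modulus is at most $c\|z\|$. By the Riemann extension theorem it extends to an entire function $\ell_E$ on $E$ with the same bound. Cauchy's estimates show that $\ell_E$ is linear.

If $E\subseteq E'$, then $\ell_{E'}$ and $\ell_E$ agree on a dense subset of $E$, and hence on $E$. The functionals $\ell_E$ therefore define a linear functional $\ell$ on $X$ with $\|\ell\|\leq c$ and $F=\ell\,G$.
\end{proof}

We can now prove the implication used in Section \ref{s summand}.

\begin{theorem}\label{t key}
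Let $X$ be a complex Banach space with $(X^*)_s\neq\{0\}$. Then $X_s\subseteq X_h$.
\end{theorem}

\begin{proof}
Let $a\in X_s$, and let $F$ and $G$ be given by Corollary \ref{c rational}. The Hahn--Banach theorem and \eqref{eq rational} show that $|F(z)|\leq\|a\|\,\|z\|\,|G(z)|$ for all $z$. By Lemma \ref{l division} there is $\ell\in X^*$ with $F=\ell\,G$. Consequently,
\begin{equation}\label{eq linear}
\|w\|\,\overline{\varphi(a)}=\ell(w)\qquad\hbox{if } G(w)\neq0,\ \varphi\in S(X^*)\hbox{ and }\varphi(w)=\|w\|.
\end{equation}

Fix $z\in X$ with $G(z)\neq0$, and put $h(t)=\|z+ta\|^2$ for real $t$. The function $h$ is locally Lipschitz, and the polynomial $t\mapsto G(z+ta)$ has only finitely many zeros. Hence, for almost every $t$, the function $h$ is differentiable at $t$ and $w=z+ta$ satisfies $G(w)\neq0$. Take such a $t$, and choose $\varphi\in S(X^*)$ with $\varphi(w)=\|w\|$. The function $\tau\mapsto h(\tau)-(\re\varphi(z+\tau a))^2$ is non-negative and vanishes at $t$. Together with \eqref{eq linear}, this gives
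$$h'(t)=2\|w\|\re\varphi(a)=2\re\ell(z)+2t\re\ell(a).$$
Integrating over $[0,1]$, we obtain
$$\|z+a\|^2=\|z\|^2+2\re\ell(z)+\re\ell(a).$$
The set where $G$ does not vanish is dense in $X$, so this identity holds for every $z\in X$. For $z=0$ it reads $\re\ell(a)=\|a\|^2$. We have thus verified \eqref{eq Xh}, and $a\in X_h$.
\end{proof}

\section{The symmetric part of preduals and of spaces of operators}\label{s applications}

\subsection{Preduals of JBW$^*$-triples}
We begin with the problem of Neal and Russo.

\begin{theorem}\label{t NR}
Let $X$ be the predual of a JBW$^*$-triple or the dual of a JB$^*$-triple. If $X$ is not a Hilbert space, then $X_s=\{0\}$, and every biholomorphic map from $D_X$ onto the open unit ball of a Banach space is linear. This applies, in particular, to the predual of every von Neumann algebra and to the dual of every C$^*$-algebra of dimension at least two.
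\end{theorem}

\begin{proof}
Suppose that $X_s\neq\{0\}$. If $X^*$ is a JB$^*$-triple, then $(F3)$ and Theorem \ref{t main}$(b)$ give $X^*=(X^*)_s=(X^*)_h$. If $X=E^*$ for a JB$^*$-triple $E$, then Theorem \ref{t main}$(a)$ gives $E=E_s=E_h$. In both cases $X$ is a Hilbert space. The assertion about biholomorphic maps was observed after $(F3)$.

Finally, a C$^*$-algebra of dimension at least two contains two orthogonal positive elements of norm one. They span a copy of $\ell_\infty^2$, so the algebra is not a Hilbert space.
\end{proof}

For example, the unit balls of the Fourier algebra and of the Fourier--Stieltjes algebra of a non-trivial locally compact group have only linear automorphisms.

\subsection{Duals and preduals of operator algebras}
Theorem \ref{t main} needs only one non-zero element in a symmetric part. It therefore also applies to uniform algebras, nest algebras and other non-self-adjoint algebras, whose unit balls are not homogeneous.

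\begin{theorem}\label{t algebras}
Let $A$ be a closed subspace of a unital C$^*$-algebra $B$ such that $1\in A$, $\dim A\geq2$, and $z^2\in A$ for every $z\in A$. Then $A^*$ has zero symmetric part, and so does every isometric predual of $A$.
\end{theorem}

\begin{proof}
Let $(z,\varphi)\in\Pi(A)$, and extend $\varphi$ to a norm-one functional on $B$. By $(F3)$ and Lemma \ref{l tangency}, $\varphi(z^2)=\overline{\varphi(1)}$. The same lemma, applied in $A$, shows that $1\in A_s$ (compare \cite{AS}).

If the dual or a predual of $A$ had non-zero symmetric part, Theorem \ref{t main} would give $1\in A_h$. Then
$$\|1+tz\|^2=1+2t\re\ell_1(z)+t^2\|z\|^2\qquad(z\in A,\ t\in\mathbb{R}),$$
so $\ell_1$ would be the only norm-one functional on $A$ taking the value $1$ at $1$. Hence every state of $B$ would vanish on $\ker\ell_1$. Since states separate points, this contradicts $\dim A\geq2$.
\end{proof}

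\subsection{Spaces of operators}
Let $X\neq\{0\}$ be a Banach space, and let $P$ be the projection onto $X_h$. An operator $T\in L(X)$ satisfies $T=PTP$ if and only if $T=T_0P$ for some $T_0\in L(X_h)$, and then $\|T\|=\|T_0\|$. In this case we put $T^\sharp=T_0^*P$, where $T_0^*$ is the Hilbert space adjoint. For $y\in X$ and $\varphi\in X^*$, we write $y\otimes\varphi$ for the operator $z\mapsto\varphi(z)y$.

\begin{theorem}\label{t operators}
Let $\mathcal{A}$ be a linear subspace of $L(X)$ containing the rank one operators. Suppose that $\mathcal{A}$ carries a complete norm which dominates the operator norm and agrees with it on rank one operators. The following statements hold:
\begin{enumerate}[$(a)$]
\item Every $T\in\mathcal{A}_s$ satisfies $T=PTP$. In particular, $\mathcal{A}_s=\{0\}$ if $X$ has no one-dimensional $\ell_2$-summand;
\item If $\mathcal{A}$ is a closed two-sided ideal of $L(X)$ with the operator norm, then
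$$\mathcal{A}_s=\{T\in\mathcal{A}:T=PTP\},\qquad Q_T(Z)=ZT^\sharp Z .$$
In particular, $L(X)_s$ and $K(X)_s$ are isometric to $L(X_h)$ and $K(X_h)$, respectively.
\end{enumerate}
\end{theorem}

\begin{proof}
$(a)$ Let $0\neq T\in\mathcal{A}_s$ and $(x,\psi)\in\Pi(X)$. Lemma \ref{l projection}, applied to the maps $Z\mapsto Zx$ and $y\mapsto y\otimes\psi$, shows that $Tx\in X_s$. Applied to $Z\mapsto\psi Z$ and $\varphi\mapsto x\otimes\varphi$, it shows that $\psi T\in(X^*)_s$.

Here $x$ can be any unit vector, and $\psi$ can be any norm-attaining functional of norm one. Such functionals separate the points of $X$. Since $T\neq0$, both $X_s$ and $(X^*)_s$ are non-zero. Theorem \ref{t main} and Proposition \ref{p dual Xh} now give $PTx=Tx$ and $\psi TP=\psi T$ for all these $x$ and $\psi$. Hence $T=PTP$.\smallskip

$(b)$ For $\varphi\in X^*$, let $\widehat\varphi\in X_h$ be the vector which represents $\varphi|_{X_h}$. If $\|x\|\leq1$ and $\|\varphi\|\leq1$, the decomposition $X=X_h\oplus_2\ker P$ gives
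$$\re\varphi(x)\leq\re\langle Px,\widehat\varphi\rangle+\tfrac12\big(1-\|Px\|^2\big)+\tfrac12\big(1-\|\widehat\varphi\|^2\big),$$
that is,
\begin{equation}\label{eq close}
\|Px-\widehat\varphi\|^2\leq2-2\re\varphi(x).
\end{equation}

Let $T=T_0P\in\mathcal{A}$ with $T_0\in L(X_h)$. Then $Z\mapsto ZT^\sharp Z$ is a $2$-homogeneous polynomial from $\mathcal{A}$ into itself. Fix $(Z,\Phi)\in\Pi(\mathcal{A})$ and put $W=T-ZT^\sharp Z$. By $(a)$ and Lemma \ref{l tangency}, it suffices to show that $\re\Phi(W)=0$.

For each $t>0$ choose $x_t\in S(X)$ and $\psi_t\in S(X^*)$ such that
$$\re\psi_t\big((Z+tW)x_t\big)\geq\|Z+tW\|-t^2\geq1+t\re\Phi(W)-t^2 .$$
Since $\re\psi_t(Zx_t)\leq1$, we deduce that
\begin{equation}\label{eq estimate}
\re\Phi(W)\leq\re\psi_t(Wx_t)+t,
\end{equation}
and that $\re\psi_t(Zx_t)\to1$ as $t\to0$. Applying \eqref{eq close} to the pairs $(Zx_t,\psi_t)$ and $(x_t,\psi_tZ)$, we get
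$$\|PZx_t-\widehat{\psi_t}\|\to0,\qquad\|Px_t-\widehat{\psi_tZ}\|\to0 .$$
Therefore
$$\psi_t(ZT^\sharp Zx_t)=\big\langle T_0^*PZx_t,\widehat{\psi_tZ}\big\rangle=\big\langle\widehat{\psi_t},T_0Px_t\big\rangle+o(1)=\overline{\psi_t(Tx_t)}+o(1).$$
It follows that $\re\psi_t(Wx_t)\to0$, and \eqref{eq estimate} gives $\re\Phi(W)\leq0$. Replacing $T$ by $-T$ gives the opposite inequality.
\end{proof}

Statement $(a)$ covers, for instance, the nuclear and the $p$-summing operators on $X$ with their usual norms. We finish with what $(b)$ says about the unit ball of $L(X)$.

\begin{corollary}\label{c Foias}
Let $X\neq\{0\}$ be a complex Banach space. The following statements hold:
\begin{enumerate}[$(a)$]
\item The open unit ball of $L(X)$ admits a non-linear automorphism if and only if $X$ has a one-dimensional $\ell_2$-summand. The same is true of $K(X)$;
\item The space $X$ is a Hilbert space if and only if some automorphism of the open unit ball of $L(X)$ maps $0$ to an operator which is injective or has dense range.
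\end{enumerate}
\end{corollary}

\begin{proof}
Statement $(a)$ is immediate from Theorem \ref{t operators}$(b)$. If an operator $T=PTP$ is injective or has dense range, then $P$ is the identity $I$, and so $X=X_h$. Conversely, if $X=X_h$, then $\frac12I$ belongs to the orbit of $0$ by $(F1)$. This proves $(b)$.
\end{proof}

If von Neumann's inequality holds for all contractions on $X$, then the map $Z\mapsto(Z+\frac12I)(I+\frac12Z)^{-1}$ is an automorphism of the open unit ball of $L(X)$ which sends $0$ to $\frac12I$. Foia\c{s}' theorem \cite{Fo} is thus a special case of Corollary \ref{c Foias}$(b)$.

\end{document}
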